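\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[marginratio={1:1,1:1}]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\BN}{BN}
\DeclareMathOperator{\Db}{D^b}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Brill--Noether theory for twisted K3 surfaces and cubic fourfolds}
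\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Brill--Noether existence theorem for pairs of stable objects on any twisted K3 surface and in the K3 category of any smooth cubic fourfold. For the first Brill--Noether locus we give conditions under which the bound is sharp and the dimension is the expected one. As an application, we extend Voisin's map of degree six to hyperk\"ahler varieties of unbounded dimension.
\end{abstract}

\maketitle

A twisted K3 surface $(S,\alpha)$ and a smooth cubic fourfold $X$ each give rise to a K3 category, namely $\Db(S,\alpha)$ and the Kuznetsov component $\mA_X$. Huybrechts \cite{Huy} determined when the two have the same Hodge structure, and Brakkee \cite{Bra} turned this relation into maps between moduli spaces. In both cases, the moduli spaces of stable objects are well understood. Much less is known about morphisms between stable objects, because the classical constructions start from line bundles or other rigid objects, and these need not exist.

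\medskip
The subject of this paper is the Brill--Noether problem in which both objects move. Fix a stability condition $\sigma$. Let $M$ and $M'$ be irreducible components of the moduli spaces of $\sigma$-stable objects with Mukai vectors $v$ and $w$, and with phases $\phi(v)<\phi(w)<\phi(v)+1$. Put $e=(v,w)$ and
\[\BN^k=\{(E,F)\in M\times M'\mid \dim\Hom(E,F)\geq k\},\qquad k\geq\max(1,1-e).\]
The expected codimension of $\BN^k$ is $k(k+e)$. We call an irreducible component \emph{dominant} if it dominates both $M$ and $M'$. Our first result is the analogue of the existence theorem of Kempf and Kleiman--Laksov \cite{Kem,KL} for special divisors on curves.

\begin{maintheorem}[see Section~\ref{existence}]\label{A}
For every twisted K3 surface and every smooth cubic fourfold, $\BN^k$ has a dominant component as soon as
\[k(k+e)\leq\min(\dim M,\dim M').\]
In this case, if $M'$ is proper, then for every $E\in M$ the locus of $F\in M'$ with $\dim\Hom(E,F)\geq k$ is non-empty, of dimension at least $\dim M'-k(k+e)$.
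\end{maintheorem}

As for curves, the proof uses the Porteous class. We compute only the part of it which is holomorphic on $M$ and anti-holomorphic on $M'$. Components that are not dominant do not contribute to this part, and its coefficient is a count of domino tableaux.

\medskip
In the second part of the paper we prove converse statements for $k=1$. They correspond to the theorem of Griffiths--Harris \cite{GH}, and to the results on subbundles of general bundles conjectured by Lange \cite{RT}. We say that $v$ is of \emph{Hilbert type} if $(u,v)=1$ for some isotropic algebraic class $u$. No such $v$ exists if the category is not equivalent to that of an untwisted K3 surface. We say that $\sigma$ is \emph{adapted} to a positive definite plane if its central charge is the orthogonal projection to that plane.

\begin{maintheorem}[see Cor.~\ref{nonexistence}, Prop.~\ref{dimension}]\label{B}
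Assume that $v$ and $w$ span a positive definite plane to which $\sigma$ is adapted, that $e\geq0$, and that none of $v$, $w$, $v-w$ is of Hilbert type.
\begin{enumerate}
\item[(i)] The locus $\BN^1$ has a dominant component if and only if $e\leq\min(v^2,w^2)+1$.
\item[(ii)] Every dominant component has codimension exactly $e+1$ in each of the following cases: the category is that of a non-special cubic fourfold; $e=0$; or $v^2w^2-e^2>64\max(v^2,w^2)$.
\end{enumerate}
\end{maintheorem}

In particular, a general pair $(E,F)$ as in (ii) has $\Ext^i(E,F)=0$ for $i\neq1$. The boundary case of (i) gives dominant maps from products of hyperk\"ahler varieties to irreducible ones. Write $n_v=v^2/2+1$.

\begin{maintheorem}[see Section~\ref{maps}]\label{C}
Assume that the category has no classes of Hilbert type. Let $a$, $b$ be classes of positive square with $(a,b)=1$ and $a+b$ primitive, and let $\sigma$ be adapted to their span. Unless the category is that of a non-special cubic fourfold, assume also $a^2,b^2>64$. Then forming extensions defines a dominant rational map
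\[M_\sigma(a)\times M_\sigma(b)\dashrightarrow M_\sigma(a+b)\qquad\text{of degree}\quad\binom{n_a+n_b}{n_a}.\]
\end{maintheorem}

The smallest case, of degree six, is the map found by Voisin \cite{Voi} and described through extensions by Chen \cite{Che}.

\medskip
Brill--Noether loci on K3 surfaces have mostly been studied when one of the two objects is rigid, see Yoshioka \cite{Yos}, Markman \cite{Mar} and Coskun--Nuer--Yoshioka \cite{CNY}. When $v$ and $w$ span a hyperbolic lattice, one has the wall-crossing method of Bayer--Macr\`i \cite{BM2}. A positive definite plane defines no wall. There, the closest work I know is on theta divisors, that is $e=0$ and $k=1$, see Marian--Oprea \cite{MO}. The idea of bounding dimensions by the rank of a two-form is due to Mumford \cite{Mum}.

The resulting theory is not complete. We prove no converse to Theorem~\ref{A} for $k\geq2$, Theorem~\ref{B} needs an adapted stability condition, and the constant $64$ only reflects the proof. The results do not address the rationality questions which motivate the comparison of K3 surfaces and cubics.

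\subsection*{Notation}
\begin{itemize}
\item We work over $\C$. K3 surfaces are projective.
\item $\mD$ is $\Db(S,\alpha)$ or $\mA_X$, and $V$ is $S$ or $X$ accordingly.
\item $N$ is the algebraic Mukai lattice of $\mD$. It is even, with exactly two positive directions, and $\chi(E,F)=-(v(E),v(F))$.
\item $\ext^i$ is the dimension of $\Ext^i$.
\item $z\cdot z'$ is the Euclidean scalar product on $\C$.
\item \emph{Very general} means outside a countable union of proper closed subsets.
\end{itemize}

\section{K3 categories}

\subsection{Stable objects}\label{stable}
For references, see \cite{Bri,HMS,BM1} in the case of twisted K3 surfaces, and \cite{BLMS} and \cite[\S29]{BLMNPS} in the case of cubic fourfolds.

The Serre functor of $\mD$ is $[2]$. For a cubic fourfold, $N$ contains the lattice $A_2$, and $X$ is \emph{non-special} if $N=A_2$. We take all stability conditions $\sigma=(Z,\mathcal P)$ in the distinguished component. They satisfy the support property, so there are only finitely many classes of semistable objects with $|Z|$ below a given bound.

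Stability is an open condition in families. The $\sigma$-stable objects of class $v$ and fixed phase $\phi(v)$ form a smooth algebraic space $M_\sigma(v)$ of finite type. Its dimension at $E$ is $\ext^1(E,E)=v^2+2=2n_v$. Suppose that $v$ is primitive, $v^2>0$, and $\sigma$ avoids a certain locally finite set of walls. Then $M_\sigma(v)$ is a projective hyperk\"ahler variety of $\mathrm{K3}^{[n_v]}$-type, and Mukai's map identifies the orthogonal complement of $v$ in the full Mukai lattice isometrically with $\HH^2(M_\sigma(v),\Z)$.

If $E$ and $F$ are stable with $\phi(E)<\phi(F)<\phi(E)+1$, then stability and Serre duality give
\begin{equation}\label{amplitude}
\Ext^i(E,F)=0\quad\text{for }i\neq0,1.
\end{equation}
So $\BN^k$ is \'etale locally a degeneracy locus of a map of vector bundles. Each of its components has codimension at most $k(k+e)$.

\subsection{Two-forms}
Let $\eta$ generate $\HH^{0,2}(S)$ or $\HH^{1,3}(X)$. The cohomology of $V$ is spanned by $\eta$, $\bar\eta$ and classes of type $(p,p)$. In the twisted case, we fix a non-zero $\alpha$-twisted vector bundle $G$ and put $\ch(\mE):=\ch(\mE\otimes G^\vee)/\sqrt{\ch(G\otimes G^\vee)}$. Then $\ch(\mE^\vee\otimes\mF)=\ch(\mE)^\vee\ch(\mF)$ still holds.

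Let $T$ be a smooth variety and $\mE$ a (twisted) perfect complex on $T\times V$. We define a two-form $\Omega_\mE$ on $T$ by writing the K\"unneth component of $\ch(\mE)$ in $\HH^0(T,\Omega^2_T)\otimes\C\eta$ as $\Omega_\mE\otimes\eta$. The following properties are standard, see \cite{Muk}, \cite[Ch.~10]{HL} and \cite{KM}.
\begin{enumerate}
\item[(a)] The form $\Omega_\mE$ is additive in exact triangles.
\item[(b)] At $t\in T$, it is pulled back along the Kodaira--Spencer map from a form on $\Ext^1(\mE_t,\mE_t)$. So its rank is at most $\ext^1(\mE_t,\mE_t)$.
\item[(c)] If $\mE_t\in\mD$, the latter form is the Serre duality pairing, up to a fixed non-zero constant. Hence, for a family of stable objects, $\Omega_\mE$ is the pullback of a symplectic form $\Omega_v$ on $M_\sigma(v)$.
\end{enumerate}

\subsection{Filtrations of very general objects}
By a \emph{filtration} of $C\in\mD$ with \emph{factors} $A_1,\dots,A_m$ we mean a sequence of morphisms $0=C_0\to\dots\to C_m=C$ in $\mD$ with cones $A_j$.

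\begin{lemma}\label{rank}
\emph{(i)} Let $E$ be a very general point of a component of $M_\sigma(v)$. Then every filtration of $E$ satisfies
\[v^2+2\leq\sum\ext^1(A_j,A_j).\]
\emph{(ii)} Let $\Gamma\subset M\times M'$ be closed and irreducible, and let $(E,F)\in\Gamma$ be very general. Then every filtration of the cone of any morphism $E\to F$ satisfies
\[2\dim\Gamma\leq\dim M+\dim M'+\sum\ext^1(A_j,A_j).\]
\end{lemma}
\begin{proof}
We prove (ii). The variety $V$ and the class $\alpha$ are defined over a countable field, and any finite diagram of perfect complexes spreads out over a finitely generated algebra over that field. So all data consisting of a pair $(E,F)\in\Gamma$, a morphism $E\to F$ and a filtration of its cone occur in countably many algebraic families. After stratifying, each base $T$ is smooth and irreducible, and the numbers $\ext^1(A_j,A_j)$ are constant on it. A very general point of $\Gamma$ is in the image of $T$ only if $T$ dominates $\Gamma$.

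For such a $T$, the form $\Omega_\mF-\Omega_\mE$ is the pullback of a symplectic form on $M\times M'$, by (c). Its generic rank is therefore at least $2\dim\Gamma-\dim(M\times M')$. By (a) and (b), the rank is at most $\sum\ext^1(A_j,A_j)$. This proves (ii). The same argument with $F=0$ proves (i).
\end{proof}

\section{Existence of morphisms}\label{existence}

\subsection{Degeneracy classes}
For a partition $\lambda$ and a series $c=1+c_1+c_2+\cdots$, put $\Delta_\lambda(c)=\det(c_{\lambda_i-i+j})$. Given $k\geq\max(1,1-e)$, we consider the following partition with $k$ parts:
\[\lambda=\begin{cases}(k+e,k+e,\dots,k+e)&\text{if $k(k+e)$ is even,}\\(k+e+1,k+e,\dots,k+e)&\text{if $k(k+e)$ is odd.}\end{cases}\]
Its size $|\lambda|=2m$ is the smallest even integer which is at least $k(k+e)$.

\begin{lemma}\label{porteous}
Let $V_0\to V_1$ be a map of vector bundles on a smooth variety, with $\rk V_1-\rk V_0=e$. If its kernel has dimension less than $k$ at every point, then $\Delta_\lambda(c(V_1-V_0))=0$.
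\end{lemma}
\begin{proof}
Adding a trivial summand to both bundles, we may assume $\rk V_0\geq k$. Let $p$ be the projection from the Grassmann bundle of $k$-planes in $V_0$, and let $W$ be the tautological subbundle. The induced section of $W^\vee\otimes V_1$ vanishes nowhere, so the top Chern class $c_{\mathrm{top}}$ of this bundle is zero. For every partition $\mu$ with at most $k$ parts, with Schur polynomial $s_\mu$, one has
\[p_*\bigl(c_{\mathrm{top}}\cdot s_\mu(W^\vee)\bigr)=\Delta_{(k+e,\dots,k+e)+\mu}\bigl(c(V_1-V_0)\bigr),\]
see \cite{Pra}. For $\mu=0$ this is the Porteous formula. Now take $\mu=0$ or $\mu=(1)$.
\end{proof}

\begin{lemma}\label{domino}
Let $\theta$ be a variable of degree two. Then $\Delta_\lambda(\exp\theta)$ is a non-zero rational multiple of $\theta^m$.
\end{lemma}
\begin{proof}
By the Jacobi--Trudi formula, $\Delta_\lambda(\exp\theta)$ is the value of the Schur function $s_\lambda$ when the power sum $p_2$ is set to $2\theta$ and all other power sums to zero. By the Frobenius formula, this value is $\chi^\lambda(2^m)\,\theta^m/m!$, where $\chi^\lambda(2^m)$ is the character value at a fixed point free involution in the symmetric group.

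The Murnaghan--Nakayama rule writes $\chi^\lambda(2^m)$ as a sum of signs, one for each way of reducing $\lambda$ to the empty diagram by removing dominoes. All these signs are equal \cite[\S2.7]{JK}, so it suffices to find one such reduction. This is clear for a rectangle of even area. If $k$ and $k+e$ are odd, remove the last $k-1$ rows by vertical dominoes. What remains is one row of even length.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}
Suppose that $\BN^k$ has no dominant component. Then it is disjoint from $M_0\times M_0'$ for some dense open subsets $M_0\subset M$ and $M_0'\subset M'$. Choose smooth irreducible affine varieties $U$ and $U'$ with families $\mE$ and $\mF$ of stable objects, whose classifying maps to $M_0$ and $M_0'$ are dominant. Choose smooth projective compactifications $Y$ and $Y'$, and extend the families to perfect complexes on $Y\times V$ and $Y'\times V$. Let $P$ be the derived pushforward of $\mE^\vee\otimes\mF$ to $Y\times Y'$.

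By \eqref{amplitude}, the restriction of $P$ to the affine variety $U\times U'$ is represented by a map of vector bundles $V_0\to V_1$ in degrees $0$ and $1$. Its kernel at $(E,F)$ is $\Hom(E,F)$. By Lemma~\ref{porteous}, the class
\[\xi:=\Delta_\lambda(c(-P))\in\HH^{4m}(Y\times Y',\C)\]
restricts to zero on $U\times U'$.

The Hodge and K\"unneth decompositions give a projection
\[\pi\colon\HH^*(Y\times Y',\C)\to\HH^{*,0}(Y)\otimes\HH^{0,*}(Y'),\]
which is a ring homomorphism. Let $J$ and $J'$ be the kernels of restriction from $Y$ to $U$ and from $Y'$ to $U'$. They are sub-Hodge structures supported on divisors, so they have no components of type $(p,0)$ or $(0,p)$. By the K\"unneth formula, $\xi$ lies in $J\otimes\HH^*(Y')+\HH^*(Y)\otimes J'$. It follows that $\pi(\xi)=0$.

\medskip
We now compute $\pi(\xi)$ directly. The class $\ch(\mE)$ is a sum of classes of type $(p,p)$. So its component in $\HH^{*,0}(Y)\otimes\HH^*(V)$ is $1\otimes\ch(E)+\Omega_\mE\otimes\eta$. As $\ch(\mF)$ is real, its component in $\HH^{0,*}(Y')\otimes\HH^*(V)$ is $1\otimes\ch(F)+\overline{\Omega}_\mF\otimes\bar\eta$. In the Grothendieck--Riemann--Roch formula, the terms containing only one of $\eta$ and $\bar\eta$ integrate to zero, while $\int_V\eta\bar\eta\neq0$. Hence,
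\[\pi(\ch P)=-e+\theta,\]
where $\theta$ is a non-zero constant times $\Omega_\mE\otimes\overline{\Omega}_\mF$ and comes from $\ch_2(P)$. Newton's identities give $\pi(c(-P))=\exp\theta$. By Lemma~\ref{domino}, $\pi(\xi)$ is a non-zero multiple of $\Omega_\mE^m\otimes\overline{\Omega}{}_\mF^m$.

The dimensions of $M$ and $M'$ are even and at least $k(k+e)$, so they are at least $2m$. By (c), both $\Omega_\mE^m$ and $\Omega_\mF^m$ are non-zero. Thus $\pi(\xi)\neq0$, a contradiction.

If $M'$ is proper, a dominant component surjects onto $M$. Its codimension is at most $k(k+e)$, which gives the bound on the dimension of the fibres. \qed

\subsection{Example}
Apart from simplicity of the objects, stability was only used through \eqref{amplitude}. So the theorem also holds for Gieseker stable twisted sheaves $E$ and $F$ when the reduced Hilbert polynomial of $E$ is smaller than that of $F$. It holds as well when $E$ is torsion free and $F$ is torsion.

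For instance, let $S$ have Picard group $\Z L$ with $L^2=2g-2$. Let $E$ be a stable bundle of rank two with $c_1=0$, and let $M'$ parametrize torsion free sheaves of rank one and degree zero on curves in $|L|$. Then $e=2g-2$, $\dim M=4c_2-6$ and $\dim M'=2g$. We find that if $2c_2\geq g+3$, then \emph{every} such $E$ fails to be stable on some curve in $|L|$.

\section{Subobjects of very general objects}

\subsection{Adapted stability conditions}
\begin{definition}
Let $\Pi\subset N_\R$ be a positive definite plane. A stability condition is \emph{adapted} to $\Pi$ if $Z$ is the orthogonal projection to $\Pi$, followed by an isometry $\Pi\cong\C$.
\end{definition}

Such stability conditions exist whenever no $(-2)$-class is orthogonal to $\Pi$, by the description of the distinguished component as a covering space \cite{Bri,HMS,BLMNPS}. For every smooth cubic, this applies to $\Pi=A_2\otimes\R$.

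For the rest of the paper, $\sigma$ is adapted to $\Pi$. As $\Pi^\perp$ is negative definite, we have
\begin{equation}\label{plane}
x^2\leq|Z(x)|^2,\qquad(v,x)=Z(v)\cdot Z(x),\qquad(x,v-x)\geq Z(x)\cdot Z(v-x)
\end{equation}
for all $x\in N$ and $v\in N\cap\Pi$.

\medskip
A class of Hilbert type exists if and only if $N$ contains a unimodular hyperbolic plane. If $N$ has rank three, this forces its discriminant group to be cyclic. So there is no such class for a very general member of any component of the moduli space of twisted K3 surfaces with non-cyclic discriminant group; these components are determined in \cite[\S3.2]{Bra}. By \cite{AT}, there is also none for a cubic fourfold without an associated untwisted K3 surface.

\begin{lemma}\label{sector}
Let $a\in N\cap\Pi$ not be of Hilbert type. Suppose that $a=a_1+\dots+a_m$, with $m\geq2$, $a_j\in N$ and $Z(a_j)\cdot Z(a_l)>0$ for all $j,l$. Then
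\[\sum(a_j^2+2)\leq a^2+2.\]
The inequality is strict if all $Z(a_j)$ lie on one ray.
\end{lemma}
\begin{proof}
Put $d_j=(a_j,a-a_j)$, so that $a^2=\sum a_j^2+\sum d_j$. By \eqref{plane}, each $d_j$ is a positive integer. Suppose $d_j=1$. Then $a_j^2=(a,a_j)-1\geq0$, and $a_j^2\neq0$ because $a$ is not of Hilbert type. So $|Z(a_j)|^2\geq2$.

If $d_j=d_l=1$ with $j\neq l$, then $Z(a_j)\cdot Z(a_l)\leq d_j=1$, so these two vectors make an angle of at least $\pi/3$. All angles between the $Z(a_j)$ are acute. Therefore at most two of the $d_j$ equal one, and at most one if the vectors lie on a ray. This gives $\sum d_j\geq2m-2$, and $\sum d_j\geq2m-1$ in the second case.
\end{proof}

\subsection{A non-existence result}
Let $v\in N\cap\Pi$ be non-zero. For $z\in\C$, write $z'=Z(v)-z$. The set
\[D(v)=\{z\in\C\mid z\cdot z'>1\}\]
is an open disc with centre $Z(v)/2$, which is empty if $v^2\leq4$. Let $R(v)$ be the interior of the convex hull of $D(v)$, $0$ and $Z(v)$. It is preserved by $z\mapsto z'$ and by the reflection in the line $\R Z(v)$. Let $\triangle_v(z)$ be the closed triangle whose vertices are $0$, $z$ and the orthogonal projection of $z$ to this line.

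\begin{lemma}\label{region}
\emph{(i)} If $z\in R(v)$, then $0<z\cdot Z(v)<v^2$ and $\triangle_v(z)\setminus\{0\}\subset R(v)$.

\emph{(ii)} If $z\in R(v)\setminus D(v)$, then $|z|<1$ or $|z'|<1$.

\emph{(iii)} If $z\notin R(v)$, then $z\cdot z'\leq\min(1,2|z|,2|z'|)$.
\end{lemma}
\begin{proof}
Part (i) follows from convexity and symmetry. The tangent segments from $0$ and from $Z(v)$ to $D(v)$ have length one, which gives (ii).

In (iii), we have $z\cdot z'\leq1$ because $z\notin D(v)$. Suppose $z\cdot z'>2|z|$. Then $0<|z|<1/2$, and the unit vector $z_0=z/|z|$ satisfies $z_0\cdot Z(v)>2$. So $z_0\in D(v)$, and hence $z\in R(v)$, a contradiction. The last bound follows by symmetry.
\end{proof}

Denote by $\mH_v$ the heart $\mathcal P\bigl(\phi(v)-\tfrac12,\phi(v)+\tfrac12\bigr]$.

\begin{proposition}\label{forbidden}
Assume that $v$ is not of Hilbert type, and let $E$ be a very general point of a component of $M_\sigma(v)$. Then no subobject or quotient of $E$ in $\mH_v$ has central charge in $R(v)$.
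\end{proposition}
\begin{proof}
Rotate $\sigma$ so that $\phi(v)=0$. Suppose that
\[0\to K\to E\to I\to0\]
is exact in $\mH_v$, with $Z(I)$, or equivalently $Z(K)$, in $R(v)$. Then $K$ and $I$ are non-zero. As $E$ is stable, the Harder--Narasimhan factors of $K$ have phases in $(-\tfrac12,0)$, and those of $I$ have phases in $(0,\tfrac12]$. In particular, the sum of the lengths of their central charges is bounded. By the support property, $Z(I)$ takes only finitely many values. We choose the sequence with $\operatorname{Im}Z(I)$ minimal.

We claim that $I$ and $K$ are stable. If $I$ is not, it has a proper non-zero quotient $I_1$ whose phase is at most that of $I$. This phase is positive, since $I_1$ is a proper quotient of $E$. Moreover, $\operatorname{Re}Z(I_1)\leq\operatorname{Re}Z(I)$. So $Z(I_1)$ is a point of $\triangle_v(Z(I))$ other than $0$ and $Z(I)$. By Lemma~\ref{region}(i) it lies in $R(v)$, which contradicts minimality. If $K$ is not stable, it has a proper non-zero subobject $K_1$ whose phase is at least that of $K$. Then $Z(K_1)$ is a point of $\triangle_v(Z(K))$ other than $0$ and $Z(K)$, and $E/K_1$ contradicts minimality.

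Now Lemma~\ref{rank}(i) gives $v^2+2\leq v(K)^2+v(I)^2+4$, that is,
\[(v(K),v(I))\leq1.\]
By \eqref{plane}, $Z(I)\notin D(v)$. By Lemma~\ref{region}(ii), one of the classes $v(K)$ and $v(I)$, say $x$, has $|Z(x)|<1$. Then $x^2\leq0$. On the other hand, Lemma~\ref{region}(i) gives
\[1\leq(v,x)=x^2+(v(K),v(I))\leq x^2+1.\]
So $x^2=0$ and $(v,x)=1$, contrary to the assumption on $v$.
\end{proof}

Together with Theorem~\ref{A}, the following proves Theorem~\ref{B}(i).

\begin{corollary}\label{nonexistence}
Keep the assumptions of Theorem~\ref{B}. If $e\geq w^2+2$, then $\BN^1$ does not dominate $M$. If $e\geq v^2+2$, then it does not dominate $M'$.
\end{corollary}
\begin{proof}
In both cases $e>0$, so $\phi(w)-\phi(v)<\tfrac12$, and the objects of $M$ and $M'$ lie in $\mH_v$ and in $\mH_w$. Let $f\colon E\to F$ be non-zero, and let $I$ be its image in $\mH_v$. Since $I$ is a quotient of $E$ and a subobject of $F$, we have $Z(I)\in\triangle_v(Z(w))\setminus\{0\}$. If $e\geq w^2+2$, then $Z(w)\in D(v)$, and so $Z(I)\in R(v)$. By Proposition~\ref{forbidden}, $E$ is not very general.

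Likewise, the image of $f$ in $\mH_w$ has central charge in $\triangle_w(Z(v))\setminus\{0\}$. If $e\geq v^2+2$, this set is contained in $R(w)$, so $F$ is not very general.
\end{proof}

\subsection{The dimension of dominant components}
\begin{proposition}\label{dimension}
In the cases listed in Theorem~\ref{B}\emph{(ii)}, every dominant component $\Gamma$ of $\BN^1$ has codimension $e+1$.
\end{proposition}
\begin{proof}
We assume $w^2\leq v^2$. The other case is obtained by reversing all arrows and using the opposite half-open intervals to define the hearts. Rotate $\sigma$ so that $\phi(v)=0$, and put $a=v-w$.

Let $(E,F)\in\Gamma$ be very general. Then $E$ and $F$ are very general in $M$ and $M'$. Choose $f\colon E\to F$ non-zero, with kernel $K$, image $I$ and cokernel $Q$ in $\mH_v$. From $e^2<v^2w^2$ we get $e<v^2$. So $\operatorname{Re}Z(w)<\operatorname{Re}Z(v)$, and $K\neq0$.

It is enough to find a filtration of the cone of $f$ with
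\begin{equation}\label{goal}
\sum\ext^1(A_j,A_j)\leq a^2+2.
\end{equation}
Indeed, Lemma~\ref{rank}(ii) then gives $\dim\Gamma\leq v^2+w^2+4-(e+1)$, and the opposite inequality holds for every component.

If $Q=0$, the cone is $K[1]$ and $v(K)=a$. The stable factors of $K$ have phases in $(-\tfrac12,0)$. So \eqref{goal} is an equality if $K$ is stable, and follows from Lemma~\ref{sector} otherwise. If $e=0$, then $F$ is stable of phase $\tfrac12$, so it has no proper non-zero subobjects in $\mH_v$, and $Q=0$.

\medskip
From now on, let $Q\neq0$ and $e>0$. Write
\[z_I=Z(I)=(p,\beta),\qquad z_K=Z(K)=(\gamma,-\beta),\qquad z_Q=Z(Q)=(\delta,\varepsilon).\]
Here $p,\beta,\gamma,\varepsilon>0$ and $\delta\geq0$, and $0<\arg z_I<\arg z_Q\leq\pi/2$. The Harder--Narasimhan factors of $I$ and $Q$ have phases in $(0,\tfrac12]$. So $I$ is also a subobject of $F$ in $\mH_w$. We apply Proposition~\ref{forbidden} and Lemma~\ref{region}(iii) to both $E$ and $F$, and obtain
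\begin{equation}\label{bounds}
z_I\cdot z_K\leq\min(1,2|z_I|),\qquad z_I\cdot z_Q\leq\min(1,2|z_I|,2|z_Q|).
\end{equation}

First assume $N=A_2$. Then $Z$ is an isometry, so $z_I$, $z_K$ and $z_Q$ have square at least two. The angle between $z_I$ and $z_Q$ is at most $\pi/2-\arg z_I$. Hence $1\geq z_I\cdot z_Q\geq\beta|z_Q|$, which gives $\beta^2\leq\tfrac12$. It follows that
\[1\geq z_I\cdot z_K=p\gamma-\beta^2\geq(2-\beta^2)-\beta^2\geq1.\]
So all these inequalities are equalities. We find $|z_K|^2=|z_Q|^2=2$, $\delta=0$ and $z_K\cdot z_Q=-1$, and therefore $a^2=|z_K-z_Q|^2=6$. The objects $K$ and $Q$ are stable, because a vector of square two is not a sum of several lattice vectors with pairwise positive products. The filtration of the cone with factors $K[1]$ and $Q$ has $\sum\ext^1=8$, so \eqref{goal} holds.

\medskip
Next assume $v^2w^2-e^2>64v^2$. This says that $\beta+\varepsilon=\operatorname{Im}Z(w)>8$. In particular, $\ell:=|Z(v)|>8$ and $a^2>64$. We show that \eqref{bounds} is impossible.

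Suppose $\beta\geq4$. Then $4\varepsilon\leq z_I\cdot z_Q\leq2|z_Q|$, so $\arg z_Q\leq\pi/6$. The angle between $z_I$ and $z_Q$ is then less than $\pi/6$. This gives $z_I\cdot z_Q\geq2\sqrt3\,|z_Q|$, a contradiction.

So $\varepsilon\geq4$, and $4\beta\leq z_I\cdot z_Q\leq\min(1,2|z_I|)$. It follows that
\[\beta\leq\tfrac14,\qquad\beta^2\leq\tfrac18|z_I|,\qquad p\geq\tfrac{\sqrt3}{2}|z_I|.\]
Recall that $p+\gamma=\ell$. If $\gamma\geq\ell/2$, then $z_I\cdot z_K=p\gamma-\beta^2\geq(2\sqrt3-\tfrac18)|z_I|>2|z_I|$. Otherwise $p>\ell/2$, and
\[\gamma\geq\ell-\operatorname{Re}Z(w)=(v^2-e)/\ell\geq a^2/(2\ell),\]
where the last step uses $w^2\leq v^2$. Then $z_I\cdot z_K>a^2/4-\tfrac1{16}>1$. Both cases contradict \eqref{bounds}.
\end{proof}

\begin{corollary}\label{vanishing}
In these cases, a general pair $(E,F)\in M\times M'$ has $\Hom(E,F)=0$ and $\ext^1(E,F)=e$.
\end{corollary}
\begin{proof}
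Otherwise $M\times M'$ would be a dominant component of codimension zero.
\end{proof}

\section{Rational maps between moduli spaces}\label{maps}
Throughout this section, we keep the assumptions of Theorem~\ref{C} and put $v=a+b$. The classes $a$ and $b$ are primitive and span a positive definite plane. After exchanging them if necessary, we may choose phases with
\[\phi(a)<\phi(v)<\phi(b)<\phi(a)+\tfrac12.\]

\subsection{Construction}
\begin{lemma}\label{dense}
For $c\in\{a,b,v\}$, the space $M_\sigma(c)$ is a dense open subset of a projective hyperk\"ahler variety $M_{\sigma'}(c)$.
\end{lemma}
\begin{proof}
Take $\sigma'$ in a chamber for $c$ whose closure contains $\sigma$. Then $M_\sigma(c)$ is open in $M_{\sigma'}(c)$, and every $\sigma'$-stable object of class $c$ is $\sigma$-semistable. If a very general one were strictly $\sigma$-semistable, its Jordan--H\"older filtration would contradict Lemma~\ref{rank}(i) and the strict inequality in Lemma~\ref{sector}.
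\end{proof}

\begin{proposition}\label{extension}
For general $(A,B)\in M_\sigma(a)\times M_\sigma(b)$, we have $\ext^1(B,A)=1$ and the non-trivial extension is stable. The resulting rational map $\psi$ to $M_\sigma(v)$ is dominant.
\end{proposition}
\begin{proof}
The first claim is Corollary~\ref{vanishing} together with Serre duality. We have
\[(v,b)+1=b^2+2=\dim M_\sigma(b)\leq\dim M_\sigma(v).\]
So by Theorem~\ref{A}, a very general $E\in M_\sigma(v)$ has a non-zero morphism $f$ to some $B\in M_\sigma(b)$.

As $(a,b)=1$, the point $Z(b)$ lies on the boundary of $D(v)$. Its projection to $\R Z(v)$ lies in $D(v)$. So does $tZ(b)$ for $t$ slightly less than one, since $t(b^2+1)-t^2b^2$ has negative derivative at $t=1$. By convexity, $\triangle_v(Z(b))\setminus\{0,Z(b)\}$ is contained in $R(v)$. The same holds with $a$ in place of $b$.

The image of $f$ in $\mH_v$ has central charge in $\triangle_v(Z(b))\setminus\{0\}$. By Proposition~\ref{forbidden}, this charge equals $Z(b)$, so $f$ is surjective. Its kernel $A$ has class $a$. If $A$ were not stable, it would have a subobject with central charge in $\triangle_v(Z(a))\setminus\{0,Z(a)\}$, which is again excluded. Thus a very general $E$ is an extension of a stable $B$ by a stable $A$.

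As in Lemma~\ref{rank}, there is a family of such extensions over a smooth irreducible base $T$ which dominates $M_\sigma(v)$. By (a), the pullbacks of $\Omega_v$ and $\Omega_a+\Omega_b$ to $T$ agree. Their generic rank is $2n_v=2n_a+2n_b$, so $T$ also dominates $M_\sigma(a)\times M_\sigma(b)$. The remaining claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
It remains to compute the degree of $\psi$. For $c\in\{a,b,v\}$, the form $\Omega_c$ is a fixed multiple of the image of $\bar\eta$ under Mukai's isometry. So the Beauville--Bogomolov pairing $q=q(\Omega_c,\overline\Omega_c)$ is non-zero and independent of $c$. The Fujiki relation $\int x^{2n}=\frac{(2n)!}{n!\,2^n}q(x,x)^n$ for $\mathrm{K3}^{[n]}$-type gives
\[\int_{M_{\sigma'}(c)}(\Omega_c\overline\Omega_c)^{n_c}=n_c!\,q^{n_c}.\]
From $\psi^*\Omega_v=\Omega_a+\Omega_b$ we get $\psi^*\Omega_v^{n_v}=\binom{n_v}{n_a}\Omega_a^{n_a}\Omega_b^{n_b}$. Comparing volumes yields
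\[\deg\psi\cdot n_v!=\binom{n_v}{n_a}^2n_a!\,n_b!,\]
so $\deg\psi=\binom{n_v}{n_a}$.
\end{proof}

\subsection{Example}
Let $X$ be a non-special cubic fourfold, and let $\lambda_1,\lambda_2$ be the standard basis of $A_2$, with $(\lambda_1,\lambda_2)=-1$. For $t\geq1$ with $t\not\equiv2\bmod3$, the classes
\[a=\lambda_1,\qquad b=t\lambda_1+(2t-1)\lambda_2\]
satisfy the assumptions of Theorem~\ref{C}. We have $n_a=2$ and $n:=n_b=3t^2-3t+2$. The space $M_\sigma(a)$ is birational to the Fano variety of lines $F(X)$. We obtain dominant maps
\[F(X)\times M_\sigma(b)\dashrightarrow M_\sigma(a+b)\]
of degree $\binom{n+2}{2}$, onto hyperk\"ahler varieties of dimension $2n+4$ and Picard number one. For $t=1$ the degree is six, in agreement with \cite{Voi}.

\end{document}
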